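\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem*{remo}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Geodesic flows on $T^2$ with zero entropy]{A short proof of the strip theorem for geodesic flows on $T^2$ with zero topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B40, Secondary 53C22, 37E35}
\keywords{topological entropy, geodesic flow, two-torus, asymptotic direction}

\begin{abstract}
Glasmachers and Knieper proved that on a Riemannian 2-torus with zero topological entropy every geodesic lifts to an embedded curve which crosses the plane inside a Euclidean strip, and that its direction is a continuous first integral. We give a short proof. Entropy enters once, to show that each geodesic segment stays within a fixed distance of its Euclidean chord. Everything else, including the absence of bounded rays and of self-intersections, is deduced from this estimate. Apart from textbook facts, the only input is Hedlund's theorem of 1932 on minimal geodesics.
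\end{abstract}

\maketitle

\section{Introduction}

Throughout, $g$ is a smooth Riemannian metric on $T^2=\R^2/\Z^2$, with geodesic flow $\phi^t:ST^2\to ST^2$ and topological entropy $\htop(g)$. We lift $g$ to $\R^2$ and work there. Complete geodesics and rays have unit speed and need not be minimal, and $c_v$ is the geodesic with initial vector $v$. The Riemannian distance is $d$, the Euclidean norm is $\|\cdot\|$, and $[p,q]$ is the Euclidean segment from $p$ to $q$. A geodesic $c:\R\to\R^2$ consists of the two rays $c^\pm(t)=c(\pm t)$, $t\ge0$.

\begin{dfn}[escaping rays, direction, rotation number]
A geodesic ray $c:[0,\infty)\to\R^2$ is \emph{escaping} if $\|c(t)\|\to\infty$. Its \emph{asymptotic direction} is then
\[
\delta(c)=\lim_{t\to\infty}\frac{c(t)}{\|c(t)\|}\in S^1,
\]
provided the limit exists. The slope $\rho(c)\in\R\cup\{\infty\}=\mathbb{P}_1(\R)$ of $\delta(c)$ is its \emph{rotation number}. A complete geodesic is escaping if both of its rays are.
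\end{dfn}

Our aim is a simple proof of the main theorem of E.~Glasmachers and G.~Knieper \cite{GK}.

\begin{thmI}
Suppose that $\htop(g)=0$. Then every geodesic $c:\R\to\R^2$ is escaping and injective. The directions $\delta(c^\pm)$ exist, $\delta(c^-)=-\delta(c^+)$, and $c$ lies in a strip bounded by two Euclidean lines. More precisely, $c$ stays within Euclidean distance $D$ of the line $c(0)+\R\,\delta(c^+)$, where $D$ depends only on $g$.
\end{thmI}

The other two theorems of \cite{GK} on zero entropy follow with little extra work. Put $\delta(v)=\delta(c_v^+)$ and $\rho(v)=\rho(c_v^+)$; these do not depend on the lift of $v\in ST^2$.

\begin{thmII}
Suppose that $\htop(g)=0$. Then $\delta:ST^2\to S^1$ and $\rho:ST^2\to\mathbb{P}_1(\R)$ are continuous, flow invariant, and surjective on each fibre of $ST^2$.
\end{thmII}

\begin{thmIII}
Suppose that $\htop(g)=0$. Let $c:\R\to\R^2$ be a geodesic, and let $\tau$ be the translation by a vector of $\Z^2\setminus\{0\}$ that is not parallel to $\delta(c^+)$. Then $c(\R)\cap\tau c(\R)$ is finite.
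\end{thmIII}

Thus a geodesic or ray can meet a translate infinitely often for at most one direction of translation ($\#I(c)\le1$ in the notation of \cite{GK}), and for none if its rotation number is irrational. The remaining theorem of \cite{GK} is a flatness criterion that does not involve entropy, and we do not treat it.

\begin{remo}~
\begin{enumerate}
\item[1)] The proof in \cite{GK} uses the curve shortening flow, through Grayson's convergence theorem and Angenent's theorem on intersection numbers. It also uses the theorem of Denvir and MacKay \cite{DM} that a contractible closed geodesic forces positive entropy, and Bangert's theorem \cite{B81} that a bounded ray yields a simple closed geodesic. A second route is due to Schr\"oder \cite{Sch}, who constructs invariant tori in all directions by Mather theory, weak KAM theory and a variational construction of chaotic orbits. We need none of these results. That the strips have uniform width also follows from \cite{GK2} and \cite{Sch}.

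\item[2)] The simplification comes from reversing the order of the argument. We first prove that geodesic segments stay near their chords (Lemma~\ref{chord}), and this is the only place where orbits are counted. A bounded ray or a loop would give an obstacle contained in a half-strip, and the shortest path around this obstacle would be a geodesic far from its chord. So these phenomena need no entropy argument of their own.

\item[3)] Several ideas are borrowed. Geodesics serve as obstacles that force entropy in \cite{DM} and \cite{An08}. Our proof of Lemma~\ref{chord} is modelled on the Fundamental Lemma of \cite{GK}. From that paper come the coding by arcs attached to two minimal geodesics, the joining of two such arcs by a third minimal geodesic, and the use of recurrence to reverse an arc. The chain of translates in Section~\ref{translates} also comes from \cite{GK}. Lemma~\ref{short} is a form of the classical convexity of regions bounded by geodesics, familiar from Birkhoff's shortening process; we include its proof.

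\item[4)] Related variational constructions of chaotic geodesics appear in Bolotin and Rabinowitz \cite{BR} and in Alves, Dahinden, Meiwes and Merlin \cite{ADMM}. For twist maps see Angenent \cite{An90}. A recent preprint of Petrunin \cite{Pet} concerns tori without contractible closed geodesics. We have not been able to compare its arguments with ours and cannot exclude an overlap.
\end{enumerate}
\end{remo}

Section~\ref{tools} collects the tools, and Section~\ref{central} proves the chord estimate. Section~\ref{loops} excludes bounded rays and self-intersections. Theorems I and II are proved in Section~\ref{direction}, and Theorem III in Section~\ref{translates}.

\section{Topological Entropy and Shortest Paths}\label{tools}

Give $ST^2$ a metric for which the projection to $(T^2,g)$ does not increase distances.

\begin{dfn}[Topological entropy]
A subset of $ST^2$ is \emph{$(T,\varepsilon)$-separated} if the orbits of any two of its points are more than $\varepsilon$ apart at some time in $[0,T]$. If $r_T(\varepsilon)$ is the largest size of such a set, then
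\[
\htop(g)=\sup_{\varepsilon>0}\ \limsup_{T\to\infty}\frac1T\log r_T(\varepsilon).
\]
\end{dfn}

A geodesic $\omega$ is \emph{minimal} if $d(\omega(s),\omega(t))=|s-t|$ for all $s,t$. The next theorem holds for every metric on $T^2$.

\begin{theorem}[Hedlund \cite{Hed}; see also \cite{B88}]\label{hedlund}
There is a constant $W\ge1$ such that, for every Euclidean line, some minimal geodesic $\omega:\R\to\R^2$ stays at Euclidean distance less than $W$ from that line.
\end{theorem}

Such an $\omega$ runs from one end of its strip to the other. Indeed, both of its rays escape, and if they went to the same end, then $d(\omega(s),\omega(t))$ would stay bounded along sequences $s\to-\infty$, $t\to+\infty$.

We also use three textbook facts. The first is Poincar\'e recurrence for the Liouville measure, and the other two follow from the Jordan curve theorem.
\begin{enumerate}
\item[(R)] If $O\subset ST^2$ is open and non-empty and $b>0$, there are $v\in O$ and $T>b$ with $\phi^Tv\in O$.
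\item[(J1)] A curve that runs from one end of an open strip to the other, inside the strip, meets every path joining the two complementary half-planes.
\item[(J2)] Two paths in a closed half-plane meet if their four endpoints lie on the boundary line in alternating order.
\end{enumerate}

\begin{dfn}
Let $F\subset\R^2$ be closed. A point of $F$ is a \emph{loose end} if it is not an interior point of any geodesic arc contained in $F$.
\end{dfn}

For example, the endpoint of an arc is not loose if it lies in the interior of another arc of $F$.

\begin{lemma}\label{short}
Let $F\subset\R^2$ be closed, and let $U$ be a component of $\R^2\setminus F$ whose boundary contains no loose end of $F$. Then any two points $p\ne q$ of $U$ are joined by a geodesic segment in $U$ that is shortest among the paths in $U$ from $p$ to $q$.
\end{lemma}

\begin{proof}
(a) \emph{If a geodesic segment $\gamma$ has its endpoints in $U$ and is a uniform limit of paths in $U$, then it lies in $U$.} Otherwise let $t$ be the first time with $\gamma(t)\notin U$. Then $\gamma(t)\in\partial U$ is an interior point of a geodesic arc $\alpha\subset F$. If $\gamma$ were tangent to $\alpha$ there, it would lie in $\alpha$ just before time $t$, contrary to the choice of $t$. So $\gamma$ crosses $\alpha$ transversally, at an interior point of both. Every path uniformly close to $\gamma$ then meets $\alpha$, a contradiction.

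(b) Let $r>0$ be the injectivity radius of $(\R^2,g)$. \emph{If a path $\sigma:[0,1]\to U$ has length less than $r$, then the minimal segment between its endpoints lies in $U$.} Indeed, the minimal segment $\gamma_s$ from $\sigma(0)$ to $\sigma(s)$ depends continuously on $s$. The set of $s$ with $\gamma_s\subset U$ contains $0$, is open, and is closed by (a).

(c) Take paths $\sigma_k:[0,1]\to U$ from $p$ to $q$, of constant speed, whose lengths $\ell_k$ tend to the infimum $\ell$. By the Arzel\`a--Ascoli theorem we may assume that $\sigma_k\to\gamma$ uniformly. Let $0<t-s<r/\ell$. For large $k$, (b) allows us to replace $\sigma_k|_{[s,t]}$ by a minimal segment without leaving $U$. Hence
\[
\ell_k(t-s)-(\ell_k-\ell)\le d(\sigma_k(s),\sigma_k(t))\le\ell_k(t-s).
\]
In the limit, $d(\gamma(s),\gamma(t))=\ell(t-s)$. So $\gamma$ is a geodesic of length $\ell$, and it lies in $U$ by (a).
\end{proof}

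\section{The Chord Estimate}\label{central}

Put $D=12W$, with $W$ as in Theorem~\ref{hedlund}.

\begin{lemma}[Chord Lemma]\label{chord}
If $\htop(g)=0$, then every geodesic segment $c:[0,b]\to\R^2$ lies within Euclidean distance $D$ of its chord $[c(0),c(b)]$.
\end{lemma}

\begin{proof}
In this proof we take $W$ as the Euclidean unit of length. Then $D=12$, and every open unit disc contains a lattice point. We assume that some $c(s)$ is at distance more than $12$ from the chord, and we show that $\htop(g)>0$.

\smallskip
\emph{Step 1: Two arches.} Since the chord is convex, there are orthonormal coordinates $(x,y)$ in which $y(c(s))$ exceeds both $y(c(0))$ and $y(c(b))$ by more than $12$. After a small rotation, the $x$-axis is also parallel to a lattice vector. Call a geodesic segment an \emph{upper arch} if it rises more than $12$ above both of its endpoints, and a \emph{lower arch} if it sinks more than $12$ below both. Thus $c$ is an upper arch.

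A lower arch exists as well. Write $f_v(t)=y(c_v(t))$. The condition
\[
f_v(s)>\max\{f_v(0),f_v(b)\}+12
\]
defines a non-empty open set $O\subset ST^2$. Take $v$ and $T>b$ as in (R). Then $f_v(b)<f_v(s)-12$ and $f_v(T)<f_v(T+s)-12$, so $c_v|_{[s,T+s]}$ is a lower arch.

\smallskip
\emph{Step 2: Two gates.} For $k=\pm2,\pm6$, Theorem~\ref{hedlund} gives a geodesic $\omega_k$ that runs through the strip $|y-k|<1$. Choose lattice translates $A_1\subset\{x<-1\}$ and $A_2\subset\{x>1\}$ of the upper arch whose highest points have $3<y<5$. Their endpoints have $y<-7$, and both arches meet $\omega_2$ by (J1). Let $B$ be a segment of $\omega_2$ from a point of $A_1$ to a point of $A_2$. Put
\[
G^+=A_1\cup B\cup A_2,\qquad S^+=\{|x|\le1,\ y\le1\}.
\]
The compact set $G^+$ is disjoint from $S^+$ and has the following properties.
\begin{enumerate}
\item[(i)] $G^+$ lies in $\{y<5\}$, and its loose ends lie in $\{y<-7\}$.
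\item[(ii)] A path in $\{y>-7\}\setminus G^+$ that starts to the left of all points of $G^+$ never enters $S^+$.
\end{enumerate}
Property (i) holds because the endpoints of $B$ are interior points of the arches. For (ii), note that $G^+$ contains a path in $\{y\ge-7\}$ from a point $(x_1,-7)$ with $x_1<-1$ to a point $(x_2,-7)$ with $x_2>1$. If a path as in (ii) reached $S^+$, we could stop it there and extend both of its ends straight down to the line $y=-7$. The result would still miss $G^+$, contrary to (J2).

In the same way, the lower arch and $\omega_{-2}$ give a set $G^-$ which satisfies (i) and (ii) with $y$ replaced by $-y$ and with $S^-=\{|x|\le1,\ y\ge-1\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.34cm,y=0.24cm]
\fill[gray!25] (6,-8) rectangle (8,1);
\fill[gray!25] (20,-1) rectangle (22,8);
\draw[thick,domain=-1:29,samples=90,smooth] plot (\x,{6+0.35*sin(50*\x)});
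\draw[thick,domain=-1:29,samples=90,smooth] plot (\x,{-6+0.35*sin(50*\x)});
\draw[thick] (1.5,-8) parabola bend (3,4) (4.5,-8);
\draw[thick] (9.5,-8) parabola bend (11,4) (12.5,-8);
\draw[thick] (3.61,2) -- (10.39,2);
\draw[thick] (15.5,8) parabola bend (17,-4) (18.5,8);
\draw[thick] (23.5,8) parabola bend (25,-4) (26.5,8);
\draw[thick] (17.61,-2) -- (24.39,-2);
\draw[dashed] (0,0) -- (0,5) -- (14,5) -- (14,-5) -- (28,-5) -- (28,0);
\fill (0,0) circle (1.5pt) node[left] {$p$};
\fill (28,0) circle (1.5pt) node[right] {$q$};
\node[right] at (29,6) {$\omega_6$};
\node[right] at (29,-6) {$\omega_{-6}$};
\node at (7,3.3) {$G^+$};
\node at (21,-3.3) {$G^-$};
\end{tikzpicture}
\caption{The set $F_a$ for $a=(+,-)$, with the polygon of Step 3 (dashed) and the translates of $S^\pm$ (shaded).}\label{fig}
\end{figure}

\smallskip
\emph{Step 3: One geodesic for each word.} Choose $R>0$ such that $(2R,0)$ is a lattice vector and $G^\pm\subset\{|x|<R\}$. For a word $a\in\{+,-\}^n$ put
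\[
F_a=\omega_6(\R)\cup\omega_{-6}(\R)\cup\bigcup_{j=1}^n\bigl(G^{a_j}+(2jR,0)\bigr).
\]
The points $p=(R,0)$ and $q=((2n+1)R,0)$ are joined outside $F_a$ by the following polygon (Figure~\ref{fig}). In the slab $|x-2jR|\le R$ it moves along the left edge from height $0$ to height $\pm5$, according to the sign $a_j$. It then crosses the slab horizontally and returns to height $0$. Its $g$-length is at most $Cn$, with $C$ independent of $n$ and $a$.

Let $U_a$ be the component of $\R^2\setminus F_a$ containing this polygon. By (J1) we have $U_a\subset\{|y|<7\}$, so by (i) its boundary contains no loose end of $F_a$. Lemma~\ref{short} gives a unit speed geodesic $\gamma_a:[0,\ell_a]\to U_a$ from $p$ to $q$ with $\ell_a\le Cn$. By (ii), $\gamma_a$ avoids $S^{a_j}+(2jR,0)$ for every $j$.

\smallskip
\emph{Step 4: Separation.} Let $a\ne a'$ be words of length $n$ with $\ell_a\le\ell_{a'}$. Say $a_j=+$ and $a'_j=-$; the opposite case is symmetric. At some time $t\le\ell_a$ the geodesic $\gamma_a$ is on the line $x=2jR$, necessarily at a height $y>1$. The closed unit disc about $\gamma_a(t)$ then lies in $S^-+(2jR,0)$, which $\gamma_{a'}$ avoids. Hence $\|\gamma_a(t)-\gamma_{a'}(t)\|>1$.

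Fix $\varepsilon>0$ below the injectivity radius of $T^2$, and so small that $d(z,z')\le\varepsilon$ implies $\|z-z'\|\le1$. As $\gamma_a$ and $\gamma_{a'}$ both start at $p$, their distance equals $\varepsilon$ at some time in $[0,t]$. At that time their projections to $T^2$ also have distance $\varepsilon$. So the $2^n$ initial vectors $\dot\gamma_a(0)$ project to a $(Cn,\varepsilon/2)$-separated set, and $\htop(g)\ge(\log2)/C>0$.
\end{proof}

Lemmas~\ref{short} and~\ref{chord} together give:

\begin{cor}\label{detour}
Let $\htop(g)=0$, and let $F\subset\R^2$ be a closed set without loose ends. If $p$ and $q$ can be joined in $\R^2\setminus F$, then they can be joined in $\R^2\setminus F$ within Euclidean distance $D$ of $[p,q]$.
\end{cor}

\section{Bounded Rays and Self-intersections}\label{loops}

From now on we assume that $\htop(g)=0$.

\begin{lemma}\label{ray}
An unbounded geodesic ray $c$ is escaping, has an asymptotic direction, and stays within distance $D$ of the half-line $c(0)+[0,\infty)\,\delta(c)$.
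\end{lemma}

\begin{proof}
If $c(s_n)$ were bounded for some sequence $s_n\to\infty$, then Lemma~\ref{chord}, applied to the segments $c|_{[0,s_n]}$, would make $c$ bounded. So $c$ is escaping. Choose $t_n\to\infty$ such that $c(t_n)/\|c(t_n)\|$ tends to some $z\in S^1$. Each $c(t)$ lies within $D$ of $[c(0),c(t_n)]$ for all large $n$, hence within $D$ of $c(0)+[0,\infty)\,z$. Since $c$ is escaping, it follows that $\delta(c)=z$.
\end{proof}

\begin{lemma}\label{end}
Let $c$ be an escaping geodesic ray and let $K\subset\R^2$ be compact, possibly empty. Then $F=K\cup c([0,\infty))$ has a loose end.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates with $\delta(c)=(1,0)$. By Lemma~\ref{ray}, the closed set $F$ lies in a half-strip $\{x>-r,\ |y|<r\}$. Take $N>x(c(0))+D$. The points $(N,-r)$ and $(N,r)$ can be joined outside $F$ by walking around the half-strip. If $F$ had no loose end, Corollary~\ref{detour} would join them by a path in $\{|x-N|\le D\}\setminus F$. This path misses $c$, and it misses the horizontal half-line from $c(0)$ to the left. These two together run through the strip $|y|<r$ from end to end, contrary to (J1).
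\end{proof}

\begin{theorem}\label{simple}
Every geodesic $\R\to\R^2$ is escaping and injective.
\end{theorem}

\begin{proof}
Suppose that a geodesic ray $c$ is bounded. The set $K$ of its accumulation points as $t\to\infty$ is compact and non-empty. It is a union of complete geodesics, because $\dot c(t_n)\to v$ with $t_n\to\infty$ implies $c_v(\R)\subset K$. Since $(\R^2,g)$ is complete and non-compact, a minimal ray issues from any given point of $K$. This ray is escaping, and its union with $K$ has no loose end, contrary to Lemma~\ref{end}. So all rays are unbounded, and they are escaping by Lemma~\ref{ray}.

Now suppose that $c(a)=c(b)$ with $a<b$. Then $c([a,\infty))$ has no loose end, since its initial point is also the interior point $c(b)$. This again contradicts Lemma~\ref{end}.
\end{proof}

\section{Existence and Continuity of the Asymptotic Direction}\label{direction}

\begin{proof}[Proof of Theorem I]
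By Theorem~\ref{simple} and Lemma~\ref{ray}, $c$ is escaping and injective, and each ray $c^\pm$ stays within $D$ of the half-line $c(0)+[0,\infty)\,\delta(c^\pm)$. It remains to show that $u=\delta(c^+)+\delta(c^-)$ vanishes. If not, then $u$ has positive Euclidean inner product with both directions, so $\langle u,c(\pm t)\rangle\to+\infty$ as $t\to\infty$. The chords $[c(-t),c(t)]$ then leave every bounded set. But by Lemma~\ref{chord} they all pass within $D$ of $c(0)$.
\end{proof}

\begin{proof}[Proof of Theorem II]
Flow invariance is clear from the definition of $\delta$. Put $w_t(v)=c_v(t)-c_v(0)$ for $t>0$. This vector is non-zero and lies within $D$ of $[0,\infty)\,\delta(v)$, so
\[
\Bigl\|\delta(v)-\frac{w_t(v)}{\|w_t(v)\|}\Bigr\|\le\frac{2D}{\|w_t(v)\|}.
\]
Since $w_t$ is continuous, $\limsup_{v'\to v}\|\delta(v')-\delta(v)\|\le4D/\|w_t(v)\|$. Letting $t\to\infty$ shows that $\delta$ is continuous.

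As $\delta(-v)=-\delta(v)$, the image of a fibre under $\delta$ is a connected subset of $S^1$ invariant under $z\mapsto-z$. It is therefore all of $S^1$. The claims about $\rho$ follow by projecting to $\mathbb{P}_1(\R)$.
\end{proof}

\section{Intersections with Translates}\label{translates}

\begin{proof}[Proof of Theorem III]
Choose orthonormal coordinates such that $c(0)=0$, $\delta(c^+)=(1,0)$, and $\tau$ increases $y$ by $\eta>0$. By Theorem I, the geodesic $c_i=\tau^ic$ runs from left to right in the strip $|y-i\eta|\le D$. These strips exclude $\tau c(\R)=c(\R)$. So $c_0$ and $c_1$ meet only transversally, and only finitely often in each compact set.

Suppose that they meet infinitely often. After reversing $c$ and the $x$-axis if necessary, they meet arbitrarily far to the right, and then so do $c_{i-1}$ and $c_i$ for every $i$. Fix $k$ with $k\eta>3D+2$. Starting from $s_0=-\infty$, choose $s_1,\dots,s_k$ successively with $c_i(s_i)\in c_{i-1}((s_{i-1},\infty))$. The closed set
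\[
F=c_0(\R)\cup c_1([s_1,\infty))\cup\dots\cup c_k([s_k,\infty))
\]
has no loose end and lies in $\{-D\le y\le k\eta+D\}$. It contains a curve $\Gamma$ that comes from $x=-\infty$ along $c_0$, follows finite pieces of $c_1,\dots,c_{k-1}$, and goes to $x=+\infty$ along $c_k$. Choose $r>0$ so large that
\[
F\cap\{x\le-r\}\subset c_0(\R),\qquad\Gamma\cap\{x\ge r\}\subset c_k(\R).
\]

For $N>r$, the points $p=(-r,D+1)$ and $q=(N,k\eta+D+1)$ can be joined outside $F$ by going up and then to the right. By Corollary~\ref{detour} they are joined by a path $\gamma$ that misses $F$ and stays within $D$ of $[p,q]$. Let $z$ be a point of $\gamma$ on the line $x=r$. The slope of $[p,q]$ tends to $0$ as $N\to\infty$, so for large $N$ we have
\[
y(z)\le2D+2<k\eta-D.
\]
Hence the vertical half-line below $z$ misses $\Gamma$. Following $\gamma$ from $q$ to $z$ and then this half-line, we cross the strip $-D-1<y<k\eta+D+1$ without meeting $\Gamma$. This contradicts (J1).
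\end{proof}

\end{document}
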